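\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Wr}[1]{\mathbb{Z}\wr\Sym(#1)}
\newcommand{\mx}[1]{\langle #1\rangle}

\title{The laws of $\om$-tree-automatic groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the groups and the rings which can be presented by automata reading infinite binary trees. We prove that every $\om$-tree-automatic group satisfies exactly the same laws as some finitely generated virtually abelian group, and that every $\om$-tree-automatic ring with unit satisfies exactly the same polynomial identities as some finite ring. Since these latter groups and rings are automatic, this solves, up to equational equivalence, the characterization problem raised by Finkel and Todor\v{c}evi\'c for groups and rings. The structures may be uncountable, and the presentations may be non injective and may use an arbitrary tree as a parameter. We deduce that every $\om$-tree-automatic group is an extension of an abelian group by a locally finite group of finite exponent, that it has no infinite simple section, and that one can decide whether it is soluble. We also characterize the countable torsion-free groups which embed into $\om$-tree-automatic groups.
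\end{abstract}

\maketitle

\section{Introduction}

A structure is automatic when its elements can be named by finite words so that finite automata recognize the names, the equality and the relations. Naming the elements by finite trees, by words of length $\om^n$, or by infinite binary trees, one gets the tree-automatic, the $\om^n$-automatic, and the $\om$-tree-automatic structures, see \cite{BG,FT12}. The last class contains all the others. It consists of the structures which can be interpreted in the monadic second order theory of the binary tree, elements being coded by tuples of sets. By Rabin's Theorem \cite{Rabin69} each of them has a decidable first-order theory.

A central problem is to find out which algebraic structures have such presentations. For finite words, Khoussainov, Nies, Rubin and Stephan classified the automatic boolean algebras and showed that automatic integral domains are finite \cite{KNRS}. Oliver and Thomas proved that a finitely generated group is automatic iff it is virtually abelian, i.e.\ has an abelian subgroup of finite index \cite{OT}. (Automatic groups in this sense are also called FA-presentable, and are not the automatic groups of Thurston.) Nies and Thomas proved that finitely generated subgroups of automatic groups are virtually abelian, and that automatic rings with unit are locally finite \cite{NT}. These theorems on groups rest on growth estimates and on Gromov's Theorem, and they put no restriction on locally finite groups. Further results and examples may be found in \cite{Nies,NS}. For $\om$-words, Kaiser, Rubin and B\'ar\'any showed that countable $\om$-automatic structures are automatic \cite{KRB}, and Abu Zaid, Gr\"adel, Kaiser and Pakusa showed that $\om$-automatic integral domains are finite \cite{AGKP}.

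Infinite trees bring new difficulties. A name has no size which could be estimated, and definable relations need not have definable uniformizations \cite{GS}. Some $\om$-tree-automatic structures have no Borel presentation \cite{HKMN}. Moreover Finkel and Todor\v{c}evi\'c proved that {\rm ZFC} does not determine the isomorphism relation for $\om$-tree-automatic groups or rings \cite{FT10}, nor even for $\om^2$-automatic ones \cite{FT12}. Their examples are matrix rings and unitriangular groups over boolean rings. At the end of \cite{FT12} they asked for a characterization of the $\om^n$-automatic and of the $\om$-tree-automatic members of several classes, among them groups and rings.

We solve here this problem for groups and rings up to equational equivalence. We prove that \emph{every $\om$-tree-automatic group satisfies exactly the same laws as some finitely generated virtually abelian group}, and that \emph{every $\om$-tree-automatic ring with unit satisfies exactly the same polynomial identities as some finite ring} (Theorems \ref{groups} and \ref{rings}). Conversely, finitely generated virtually abelian groups and finite rings are automatic. This goes beyond the theorems of \cite{OT,NT}, which are the closest earlier results, in two directions:

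\begin{itemize}
\item[(1)] it applies to the largest class of the hierarchy, with no assumption of countability or injectivity, and even with a parameter;
\item[(2)] it restricts the whole structure, and not only its finitely generated substructures. To our knowledge the two theorems are new even for automata reading finite words.
\end{itemize}

For instance every $\om$-tree-automatic group satisfies a law $[x^m,y^m]=1$ with $m\geq 1$. It has a soluble normal subgroup whose quotient embeds into a power of one finite group, so it is never an infinite simple group.

The idea of the proof is to cut finitely many trees into pieces and to exchange these pieces. This distributes certain elements of the group over the binary tree, as finitely additive measures. If a suitable law failed, its value would be the total mass of a coherent system of such measures, and we show that this mass is always trivial. No growth estimate is used.

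Section 2 contains the facts about tree automata which we need, and Section 3 those about automatic structures. In Section 4 we prove the vanishing result for measures on the binary tree. These measures are constructed in Section 5. The main theorems and their consequences are proved in Section 6, and Section 7 mentions some remaining questions.

\section{Automata}

\subsection{Tree automata}

Let $T=\{l,r\}^\star$ be the binary tree, with root $\varepsilon$ and prefix order $\sqsubseteq$. Intervals $[u,v]$ and $(u,v]$ refer to this order. A \emph{tree} over a finite alphabet $\Si$ is a map $t:T\ra\Si$. A tuple of trees is viewed as a tree over the product alphabet.

A \emph{parity tree automaton} has a finite set $Q$ of states, an initial state, a transition relation $\Delta\subseteq Q\times\Si\times Q\times Q$, and an integer priority for each state. A \emph{run} on $t$ is a map $\rho:T\ra Q$ which sends $\varepsilon$ to the initial state and satisfies $(\rho(u),t(u),\rho(ul),\rho(ur))\in\Delta$ for all $u$. It is accepting if on every infinite branch the largest priority seen infinitely often is even. These automata accept the same languages as Muller tree automata, namely the \emph{regular} tree languages, see \cite{Thomas}.

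A \emph{regular colouring} is a map $\la$ from $T$ onto a finite set $\Ga$ of colours such that $\la(ul)$ and $\la(ur)$ depend only on $\la(u)$. A \emph{$\la$-tree} is a tree $t$ such that $t(u)$ depends only on $\la(u)$. A tree is \emph{regular} if it is a $\la$-tree for some regular colouring $\la$. Taking a product of colourings, we see that finitely many regular trees are always $\la$-trees for a common $\la$. If $t$ is regular then $\{t\}$ is a regular language.

\begin{The}[Rabin, see \cite{Rabin69,Rabin72,Thomas}]\label{rabin}
Regular tree languages are effectively closed under boolean operations and projections, and their emptiness is decidable. Every nonempty regular tree language contains a regular tree.
\end{The}

\subsection{Mixing regular trees}

Let $\la:T\ra\Ga$ be a regular colouring and let $F\subseteq\Ga$. A map $f$ with domain $T$ is an \emph{$F$-step map} if $f(v)=f(u)$ whenever $v$ is a child of $u$ and $\la(v)\notin F$. We denote by $\cB_F$ the boolean algebra of those subsets of $T$ whose characteristic function is an $F$-step map. These sets need not be regular. Notice that $F\subseteq F'$ implies $\cB_F\subseteq\cB_{F'}$. We say that $F$ is \emph{small} if $|F|\leq 6$.

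For a set $S$ of $\la$-trees, let $\mathrm{Mix}_F(S)$ be the set of all trees $u\mapsto f(u)(u)$, where $f:T\ra S$ is an $F$-step map. The next lemma is a form of the usual composition argument for automata; cutting names and comparing the behaviour of automata on the parts is also the basis of Delhomm\'e's method \cite{Del}. What matters here is that the bound $c$ does not depend on $\la$.

\begin{Lem}\label{types}
From an automaton accepting a tree language $L$ one can compute an integer $c$ with the following property. For every regular colouring $\la$ and every small $F$ there is a map $\tau$, defined on the $\la$-trees and taking at most $c$ values, such that for all sets $S,S'$ of $\la$-trees,
\[
\tau(S)\subseteq\tau(S')\ \text{ and }\ \mathrm{Mix}_F(S')\subseteq L\quad\Longrightarrow\quad \mathrm{Mix}_F(S)\subseteq L .
\]
\end{Lem}

\begin{proof}
Take a parity automaton accepting the complement of $L$, with set of states $Q$ and set of priorities $P$. Call \emph{entries} the root and the nodes whose colour is in $F$. The \emph{piece} of an entry $u$ is the set of $v\sqsupseteq u$ such that $(u,v]$ contains no entry. Its \emph{exits} are the children of its nodes which lie outside it; they have their colours in $F$. The pieces partition $T$, and the $F$-step maps are the maps which are constant on each piece. Up to translation, the piece of $u$, the colours of its exits, and the restriction to it of a given $\la$-tree depend only on $\la(u)$.

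Let $t$ be a $\la$-tree, $\gamma$ the colour of an entry $u$, and $q\in Q$. A \emph{partial run} on $t$ from $(\gamma,q)$ assigns states to the piece of $u$ and to its exits. It must assign $q$ to $u$, obey the transition relation at the nodes of the piece, and satisfy the parity condition on the infinite paths which stay in the piece. Its \emph{profile} is the subset of $F\times Q\times P$ which records, for each exit $v$, the colour of $v$, the state at $v$, and the largest priority on $[u,v]$. Let $\tau(t)$ be the set of all $(\gamma,q,\pi)$ such that some partial run on $t$ from $(\gamma,q)$ has profile $\pi$. There are at most $7|Q|2^{6|Q||P|}$ possible triples, which gives the bound $c$.

Assume that $\tau(S)\subseteq\tau(S')$, and that the tree given by an $F$-step map $f:T\ra S$ is not in $L$. Let $\rho$ be an accepting run on it. Going down piece by piece, we construct an $F$-step map $f':T\ra S'$, a run $\rho'$ on the corresponding tree, and a map $u\mapsto u^*$ from entries to entries with $\la(u)=\la(u^*)$ and $\rho'(u)=\rho(u^*)$. We start with $\varepsilon^*=\varepsilon$. Given $u^*$, choose $f'(u)\in S'$ with $\tau(f'(u))=\tau(f(u^*))$. On the piece of $u$ let $\rho'$ be a partial run on $f'(u)$ from $(\la(u),\rho(u^*))$ having the same profile as $\rho$ has on the piece of $u^*$. For each exit $v$ of the piece of $u$, let $v^*$ be an exit of the piece of $u^*$ which contributes the same triple to this profile.

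A branch which eventually stays in one piece satisfies the parity condition for $\rho'$. If a branch meets infinitely many entries $u_0,u_1,\ldots$, then $u_0^*,u_1^*,\ldots$ are the successive entries of a branch, and the largest priority of $\rho'$ on $[u_i,u_{i+1}]$ is that of $\rho$ on $[u_i^*,u_{i+1}^*]$. So $\rho'$ is accepting, and $\mathrm{Mix}_F(S')\not\subseteq L$.
\end{proof}

\section{Automatic structures}

We consider structures in a finite relational language, operations being replaced by their graphs.

\begin{Deff}[see \cite{BG,FT12}]
A structure $\cM$ is $\om$-tree-automatic if there are a regular tree language $D$ and a map $h$ from $D$ onto $\cM$ such that the preimages under $h$ of the equality and of the relations of $\cM$ are regular. It is $\om$-tree-automatic with a parameter if, more generally, $D$ and these preimages are of the form $\{\bar t\mid (p,\bar t)\in L\}$ for regular languages $L$ and one arbitrary tree $p$.
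\end{Deff}

We say that $t\in D$ \emph{represents} $h(t)$. An element is \emph{regular} if it is represented by some regular tree. Both classes of structures are closed under first-order interpretations. Every automatic structure is $\om^n$-automatic, and every $\om^n$-automatic structure is $\om$-tree-automatic, see \cite[Section 3]{FT12}.

Let us fix the automata of a presentation and let $p$ vary. Call $p$ \emph{admissible} if the automata then define a nonempty domain, relations on it, and an equivalence relation compatible with them. We denote by $\cM_p$ the quotient structure. For a first-order formula $\psi(\bar x)$, let $L_\psi$ be the set of all $(p,\bar t)$ such that $p$ is admissible and $\bar t$ represents a tuple satisfying $\psi$ in $\cM_p$. By Theorem \ref{rabin} this language is regular, and an automaton for it can be computed. We shall use the following well known consequence.

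\begin{Lem}\label{regular}
A first-order sentence which holds in some $\cM_p$ holds in $\cM_q$ for some regular tree $q$. If $q$ is regular and admissible, the regular elements form an elementary substructure of $\cM_q$.
\end{Lem}

\begin{proof}
For the first assertion apply Theorem \ref{rabin} to $L_\psi$. If $q$ and $\bar t$ are regular then $\{s\mid (q,\bar t,s)\in L_\psi\}$ is a regular language, so it is empty or contains a regular tree. The second assertion follows by the Tarski--Vaught test.
\end{proof}

\section{Some measures on the binary tree}

Let $G$ be any group and let $\cB$ be a boolean algebra of subsets of $T$. A \emph{measure} is a map $\mu:\cB\ra G$ such that $\mu(A\cup B)=\mu(A)\mu(B)$ whenever $A$ and $B$ are disjoint. Its values on disjoint sets commute. Decomposing two arbitrary sets $A,B$ by means of $A\cap B$, $A\setminus B$ and $B\setminus A$, we see that all its values commute.

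The tree is the union of finitely many colour classes. So a measure on $\mathcal{P}(T)$ which vanishes on each of them has trivial total mass. The next result gives the same conclusion when only six colours can be considered at a time.

\begin{Pro}\label{vanish}
Let $\la:T\ra\Ga$ be a regular colouring. Assume that for every small $F\subseteq\Ga$ we are given a measure $\mu_F:\cB_F\ra G$, and that
\begin{enumerate}
\item $\mu_{F'}$ extends $\mu_F$ whenever $F\subseteq F'$;
\item $\mu_F(A)=1$ whenever $A\in\cB_F$ and $A\subseteq\la^{-1}(F)$.
\end{enumerate}
Then $\mu_\emptyset(T)=1$.
\end{Pro}

\begin{proof}
Any two of the measures $\mu_F$ with $|F|\leq 3$ are restrictions of a common measure. So their union $\mu$ is a map whose values generate an abelian group. We write this group additively.

Let $E$ be a set of one or two colours. Say that $Y\subseteq T$ is \emph{$E$-rooted} if every $u\in Y$ with $\la(u)\notin E$ has a parent, and this parent is in $Y$. Denote by $u_E$ the longest prefix of $u$ whose colour is in $E$, if there is one. If $Y$ is $E$-rooted and $u\in Y$, then $u_E$ exists and $[u_E,u]\subseteq Y$. For such a set $Y$ put
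\[
Y^E=\{u\in T\mid u_E \text{ exists and } u_E\in Y\}.
\]
Then $Y\subseteq Y^E$ and $Y^E\in\cB_E$. For $u\in Y^E\setminus Y$, let $\hat u$ be the first node of $[u_E,u]$ which is not in $Y$. Its colour is not in $E$, and $[\hat u,u]$ is disjoint from $Y$. For $s\in\Ga\setminus E$ put
\[
Y^E_s=\{u\in Y^E\setminus Y\mid \la(\hat u)=s\}.
\]
Going down the tree, one can enter $Y^E_s$ only at a node of colour $s$, and leave it only at a node with colour in $E$. Thus $Y^E_s\in\cB_{E\cup\{s\}}$, and we may define
\[
\nu_E(Y)=\mu(Y^E)-\sum_{s\notin E}\mu(Y_s^E).
\]

\smallskip\noindent
(a) \emph{If $Y_1,Y_2$ are disjoint and $E$-rooted, then $\nu_E(Y_1\cup Y_2)=\nu_E(Y_1)+\nu_E(Y_2)$.}

Indeed $(Y_1\cup Y_2)^E$ is the disjoint union of $Y_1^E$ and $Y_2^E$. For $u\in Y_i^E$ the interval $[u_E,u]$ lies in $Y_i^E$, so it does not meet the other set. Hence $(Y_1\cup Y_2)_s^E$ is the disjoint union of $(Y_1)_s^E$ and $(Y_2)_s^E$.

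\smallskip\noindent
(b) \emph{Let $E=\{\gamma\}$ and $E'=\{\gamma,\gamma'\}$ with $\gamma'\neq\gamma$. If $Y$ is $E$-rooted, then it is $E'$-rooted and $\nu_E(Y)=\nu_{E'}(Y)$.}

The first assertion is clear, and $Y^{E'}\subseteq Y^E$. A node $u\in Y^E\setminus Y$ belongs to $Y^{E'}$ iff $[\hat u,u]$ has no node of colour $\gamma'$, and then $\hat u$ is the same for $E$ and for $E'$. For $s\notin E'$ let $D_s$ be the set of $u\in Y_s^E$ such that $[\hat u,u]$ has a node of colour $\gamma'$. One can enter $D_s$ only at colour $\gamma'$ and leave it only at colour $\gamma$, so $D_s\in\cB_{E'}$. We have the disjoint unions
\[
Y^E=Y^{E'}\cup Y^E_{\gamma'}\cup\bigcup_{s\notin E'}D_s
\qquad\text{and}\qquad
Y_s^E=Y_s^{E'}\cup D_s\quad(s\notin E').
\]
The first one takes place in $\cB_{E'}$ and the second one in $\cB_{E'\cup\{s\}}$. Applying $\mu$ and subtracting gives (b).

\smallskip\noindent
(c) \emph{For every colour $\gamma$ and every $\{\gamma\}$-rooted set $Y$ we have $\nu_{\{\gamma\}}(Y)=0$.}

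We argue by induction on the number of colours occurring in $Y$. Assume first that no colour other than $\gamma$ occurs. Let $F$ consist of $\gamma$ and of the colours of the two children of a node of colour $\gamma$. Then $Y_s^{\{\gamma\}}$ is empty for $s\notin F$. So $Y^{\{\gamma\}}$, all the sets $Y^{\{\gamma\}}_s$, and hence $Y$, belong to $\cB_F$. Therefore $\nu_{\{\gamma\}}(Y)=\mu(Y)$, which is $0$ by (2).

Assume now that a colour $\gamma'\neq\gamma$ occurs in $Y$; then $\gamma$ occurs too. Put $E'=\{\gamma,\gamma'\}$. Split $Y$ into $Y_1$ and $Y_2$ according as $u_{E'}$ has colour $\gamma$ or $\gamma'$. The set $Y_1$ is $\{\gamma\}$-rooted and omits the colour $\gamma'$, while $Y_2$ is $\{\gamma'\}$-rooted and omits the colour $\gamma$. By (a), (b) and the induction hypothesis,
\[
\nu_{\{\gamma\}}(Y)=\nu_{E'}(Y_1)+\nu_{E'}(Y_2)=\nu_{\{\gamma\}}(Y_1)+\nu_{\{\gamma'\}}(Y_2)=0 .
\]

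Finally $T$ is $\{\la(\varepsilon)\}$-rooted and $\nu_{\{\la(\varepsilon)\}}(T)=\mu(T)$. So the result follows from (c).
\end{proof}

\section{Splitting the elements of a group}

In this section we fix a presentation, with a \emph{regular} parameter $p$, of a structure $(G,\cdot,X)$, where $G$ is a group and $X\subseteq G$. The subset $X$ will only be needed for rings. A number is said to be \emph{bounded} if it has an upper bound computable from the automata of the presentation alone. Such a bound depends neither on $p$ nor on any choice made below.

Let $c\geq 1$ be an integer as in Lemma \ref{types} for the four languages $L_{\psi_i}$, where
\[
\begin{array}{ll}
\psi_0:\ x_1x_2x_3=x_4, \qquad & \psi_1:\ x_1=x_2x_3^{-1}x_4,\\[1mm]
\psi_2:\ [x_1x_2^{-1},x_3x_4^{-1}]=1, \qquad& \psi_3:\ x_1\in X .
\end{array}
\]
The regular elements form a subgroup by Lemma \ref{regular}. Let $Z$ be a finite set of regular elements with $1\in Z=Z^{-1}$. We write $Z^j$ for the set of products of $j$ elements of $Z$, and put $W=Z^{2c}$. Choose a regular tree $t_a$ representing each $a\in W$, and a regular colouring $\la$ for which $p$ and all the $t_a$ are $\la$-trees. Then fix a small set $F$ of colours.

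For an $F$-step map $f:T\ra W$, we denote by $\mx{f}$ the element represented by the tree $u\mapsto t_{f(u)}(u)$, if this tree is in the domain of the presentation. \emph{An assertion about $\mx{f}$ always includes the assertion that it is defined.} Elements of $W$ are identified with constant maps. For $A\in\cB_F$ we write $\mx{f|g}_A$ for the element given by the map equal to $f$ on $A$ and to $g$ outside $A$. We put
\[
\delta_A(a,b)=\mx{a|b}_A\, b^{-1}.
\]
This element does not depend on $F$. We have $\delta_\emptyset(a,b)=1$ and $\delta_T(a,b)=ab^{-1}$, and one may think of $\delta_A(a,b)$ as the part of $ab^{-1}$ which is carried by $A$.

Let $S$ be a set of tuples from $W$, of the arity of $\psi_i$. We say that $\psi_i$ \emph{holds on} $S$ if $\psi_i(\mx{f_1},\mx{f_2},\ldots)$ is true for every $F$-step map $(f_1,f_2,\ldots):T\ra S$. Lemma \ref{types}, applied to the trees $(p,t_{a_1},t_{a_2},\ldots)$, gives a map $\tau_i$ on these tuples, with at most $c$ values, such that:
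\begin{itemize}
\item[(T1)] whether $\psi_i$ holds on $S$ depends only on the set $\tau_i(S)$.
\end{itemize}
Comparing $S$ with a singleton, we get in particular:
\begin{itemize}
\item[(T2)] if $\tau_i$ is constant on $S$ and some member of $S$ satisfies $\psi_i$, then $\psi_i$ holds on $S$.
\end{itemize}

We shall use twice the following form of the pigeonhole principle.

\begin{Lem}\label{pigeon}
Let $Y_1,\ldots,Y_n$ be sets with $N$ elements, and let $\chi$ be a map on their product with at most $C$ values. If $N>nC$, there is a point $y$ such that for each $i$ some point $y'$, which differs from $y$ exactly in the $i$-th coordinate, satisfies $\chi(y')=\chi(y)$.
\end{Lem}

\begin{proof}
On each line in direction $i$ at most $C$ points fail the condition for $i$. So at most $nCN^{n-1}<N^n$ points fail it for some $i$.
\end{proof}

We say that $e\in W$ is a \emph{base} for $Y\subseteq W$ if
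\begin{equation}\label{base}
\mx{f|g}_A=\mx{f|e}_A\; e^{-1}\,\mx{e|g}_A
\end{equation}
for all $A\in\cB_F$ and all $F$-step maps $f,g:T\ra Y\cup\{e\}$. This means exactly that $\psi_1$ holds on
\[
S(e,Y)=\{(a,a,e,e),\ (a,e,e,a)\mid a\in Y\cup\{e\}\}.
\]

\begin{Lem}\label{bases}
There are a set $E\subseteq Z^2$ of bounded size and an equivalence relation $\approx$ on $Z^2$ with a bounded number of classes, such that each class has a base in $E$.
\end{Lem}

\begin{proof}
Put $N=c^{2c+2}+1$. We first show that every set $Y\subseteq Z^2$ with $N$ elements contains two distinct elements, each of which is a base for the pair they form.

For a sequence $y=(y_1,\ldots,y_c)$ of elements of $Y$ write $y_{\leq i}=y_1\cdots y_i$ and $y_{>i}=y_{i+1}\cdots y_c$. These products are in $W$. Let $\chi(y)$ be the list of the values
\begin{align*}
\alpha_i(y)&=\tau_0(y_{\leq i},\,1,\,y_{>i},\,y_{\leq c}) &&(0\leq i\leq c),\\
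\beta_i(y)&=\tau_0(y_{\leq i},\,y_{i+1},\,y_{>i+1},\,y_{\leq c}) &&(0\leq i<c).
\end{align*}
The map $\chi$ takes at most $c^{2c+1}$ values. Let $y$ be given by Lemma \ref{pigeon}. There are $i<j$ with $\alpha_i(y)=\alpha_j(y)$. Take $y'$ with $\chi(y')=\chi(y)$ which differs from $y$ exactly in the coordinate $i+1$. Put
\[
P=\{y_{i+1},y'_{i+1}\},\qquad v=y_{\leq i},\qquad m=y_{i+2}\cdots y_j,\qquad v'=y_{>j}.
\]
By the equality of the $\beta_i$, the map $\tau_0$ is constant on the two tuples $(v,z,mv',vzmv')$ with $z\in P$. By the equality of the $\alpha_i$ and the $\alpha_j$, it is constant on the four tuples $(vzm,1,v',vzmv')$ and $(v,1,zmv',vzmv')$ with $z\in P$. All these tuples satisfy $\psi_0$. Let $f,g:T\ra P$ be $F$-step maps and let $A\in\cB_F$. Two applications of (T2) give
\[
v\,\mx{f|g}_A\,mv'=\mx{vfmv'\,|\,vgmv'}_A=\mx{vfm\,|\,v}_A\ \mx{v'\,|\,gmv'}_A ,
\]
where the products inside the brackets are taken pointwise. Thus, for fixed $A$, we have $\mx{f|g}_A=\varphi(f)\varphi'(g)$ for some maps $\varphi,\varphi'$ with values in $G$. For $e\in P$ we have $e=\varphi(e)\varphi'(e)$, and (\ref{base}) follows. So both elements of $P$ are bases for $P$.

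Let now $E$ be a maximal subset of $Z^2$ which contains no such pair. Then $|E|<N$, and for every $a\in Z^2$ we can choose a base $e(a)\in E$ for $\{a\}$; for $a\in E$ we take $e(a)=a$. Put $a\approx b$ if $e(a)$ and $e(b)$ are the same element $e$ and
\[
\tau_1(a,a,e,e)=\tau_1(b,b,e,e),\qquad \tau_1(a,e,e,a)=\tau_1(b,e,e,b).
\]
There are at most $Nc^2$ classes. If $Y$ is the class of $a$ and $e=e(a)$, then $\tau_1(S(e,Y))=\tau_1(S(e,\{a\}))$. By (T1), $e$ is a base for $Y$.
\end{proof}

We fix a base in $E$ for each class. Let $a\approx b$, let $e$ be the base of their class, and let $g$ be an $F$-step map with values in this class. By (\ref{base}), the element $\mx{a|g}_A\mx{b|g}_A^{-1}$ does not depend on $g$. Taking $g=b$ we obtain
\begin{equation}\label{diff}
\mx{a|g}_A\,\mx{b|g}_A^{-1}=\mx{a|e}_A\,\mx{b|e}_A^{-1}=\delta_A(a,b).
\end{equation}
It follows that
\begin{equation}\label{cocycle}
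\delta_A(a,b)\,\delta_A(b,b')=\delta_A(a,b')\qquad\text{if } a\approx b\approx b'.
\end{equation}
Let $B\in\cB_F$ be disjoint from $A$. Taking $g$ equal to $a$ on $B$ and to $b$ elsewhere in (\ref{diff}), we get
\begin{equation}\label{additive}
\delta_{A\cup B}(a,b)=\delta_A(a,b)\,\delta_B(a,b)\qquad\text{if } a\approx b .
\end{equation}
So $A\mapsto\delta_A(a,b)$ is a measure. In order to multiply these measures we need the following lemma.

\begin{Lem}\label{commute}
There is an equivalence relation $\equiv$ on $Z$, finer than $\approx$ and with a bounded number of classes, such that $\delta_A(a,a')$ commutes with $\delta_B(b,b')$ whenever $a\equiv a'$, $b\equiv b'$, and $A,B\in\cB_F$ are disjoint.
\end{Lem}

\begin{proof}
For $a\approx a'$ in $Z$, let $R_{a,a'}$ be the set of pairs $(b,b')$ of elements of $Z$ such that $b\approx b'$ and $\delta_A(a,a')$ commutes with $\delta_B(b,b')$ for all disjoint $A,B\in\cB_F$. By (\ref{cocycle}) this is an equivalence relation on $Z$, and $R_{a,a'}=R_{a',a}$.

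\smallskip\noindent
(a) \emph{The number of distinct relations $R_{a,a'}$ is bounded.}

Let $b\approx b'$, and let $e$ and $d$ be the bases of the classes of $a$ and of $b$. By (\ref{diff}), the pair $(b,b')$ is in $R_{a,a'}$ iff $\psi_2$ holds on
\[
\{(a,a',d,d),\ (e,e,b,b'),\ (e,e,d,d)\};
\]
the three tuples are used on $A$, on $B$, and on the rest of the tree. By (T1), the relation $R_{a,a'}$ is thus determined by $e\in E$ and by the values $\tau_2(a,a',d,d)$ for $d\in E$.

\smallskip
Let $K$ be a bound for the number of $\approx$-classes, and put $N=2Kc+1$.

\smallskip\noindent
(b) \emph{Let $Y_1,Y_2\subseteq Z$ have $N$ elements each, and let each of them be contained in an $\approx$-class. Then $(b,b')\in R_{a,a'}$ for some $a\neq a'$ in $Y_1$ and some $b\neq b'$ in $Y_2$.}

Let $\chi(a,b)$ consist of the $\approx$-class of $a^{-1}b$ and of $\tau_0(a,a^{-1}b,1,b)$. Lemma \ref{pigeon} gives $a\neq a'$ and $b\neq b'$ with $\chi(a,b)=\chi(a',b)=\chi(a,b')$. For disjoint $A,B\in\cB_F$, let $f_{A,B}$ be equal to $a'^{-1}b$ on $A$, to $a^{-1}b'$ on $B$, and to $a^{-1}b$ elsewhere. By (T2) we have $\mx{a'|a}_A\,\mx{f_{A,B}}=\mx{b'|b}_B$. Writing $x=\delta_A(a',a)$ and $y=\delta_B(b',b)$, this gives $\mx{f_{A,B}}=a^{-1}x^{-1}yb$. In the same way $\mx{f_{A,\emptyset}}=a^{-1}x^{-1}b$. Hence
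\[
\mx{f_{A,B}}\,\mx{f_{A,\emptyset}}^{-1}=a^{-1}x^{-1}yxa .
\]
By (\ref{diff}) the left-hand side equals $\delta_B(a^{-1}b',a^{-1}b)$, which does not depend on $A$. Comparing with the case $A=\emptyset$ we get $x^{-1}yx=y$. This proves (b).

\smallskip
Call a pair $a\approx a'$ \emph{tame} if $R_{a,a'}$ has at most $NK$ classes. By (a) and the finite Ramsey Theorem there is a bounded $N'$ such that any $N'$ pairwise $\approx$-equivalent elements of $Z$ include a set $Y_1$ of $N$ elements for which all the $R_{a,a'}$, with $a\neq a'$ in $Y_1$, are the same relation $R$. If $R$ had more than $NK$ classes, some $\approx$-class would contain a set $Y_2$ of $N$ pairwise $R$-inequivalent elements of $Z$, contrary to (b). So among any $N'$ pairwise $\approx$-equivalent elements of $Z$, two distinct ones form a tame pair. The equivalence relation $\equiv_1$ generated by the tame pairs has therefore at most $KN'$ classes.

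Let $\equiv_2$ be the intersection of the relations $R_{a,a'}$ over all tame pairs. By (a) and the definition of tameness, it has a bounded number of classes. Let $\equiv$ be the intersection of $\equiv_1$ and $\equiv_2$. If $a\equiv a'$ then, by (\ref{cocycle}), $\delta_A(a,a')$ is a product of elements $\delta_A(a_i,a_{i+1})$ with $(a_i,a_{i+1})$ tame. If $b\equiv b'$ and $B$ is disjoint from $A$, each factor commutes with $\delta_B(b,b')$.
\end{proof}

We recall an elementary fact. In a group with a given finite set of generators, let $V_j$ be the set of products of at most $j$ generators and inverses of generators.

\begin{Lem}\label{index}
Let $M$ be a subgroup of a finitely generated group $H$. If $V_k$ meets at most $k$ cosets $Mx$, then $H=MV_k$, so $M$ has index at most $k$.
\end{Lem}

\begin{proof}
The chain $MV_0\subseteq\cdots\subseteq MV_k$ cannot be strictly increasing, and $MV_j=MV_{j+1}$ implies $MV_j=H$.
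\end{proof}

We now let $F$ vary, and collect what we have obtained.

\begin{Pro}\label{split}
One can compute from the automata of the presentation an integer $k$ with the following property. Let $H$ be a subgroup of $G$ generated by finitely many regular elements, and let $Z_0\subseteq H$ be finite. There are a regular colouring $\la$, $\la$-trees $t_a$ representing the elements $a\in Z_0$, and for each small $F$ an equivalence relation $\sim_F$ on $Z_0$ with at most $k$ classes, such that $\sim_{F'}$ is finer than $\sim_F$ for $F\subseteq F'$, and such that for $a\sim_F b$ and $A\in\cB_F$:
\begin{enumerate}
\item[(i)] $B\mapsto\delta_B(a,b)$ is a measure on $\cB_F$;
\item[(ii)] $\delta_A(a,b)\delta_A(b,b')=\delta_A(a,b')$ if $b\sim_F b'$;
\item[(iii)] $\delta_A(a,b)$ commutes with $z\,\delta_B(a',b')\,z^{-1}$ if $z\in H$, $a'\sim_F b'$, and $B\in\cB_F$ is disjoint from $A$;
\item[(iv)] $\delta_A(a,b)=1$ if $A\subseteq\la^{-1}(F)$;
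\item[(v)] $\mx{a|b}_A\in X$ if $a\in X$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $k_1$ be the bound given by Lemma \ref{commute}. Choose a finite set $Z=Z^{-1}\subseteq H$ containing $V_{k_1}$ and $V_{k_1}Z_0$, and choose the $t_a$ and $\la$ as above. Let $F$ be small and let $\equiv$ be the corresponding relation on $Z$. Let $M$ be the subgroup generated by the $ab^{-1}$ with $a\equiv b$. By Lemma \ref{index} we have $H=MC$ for some $C\subseteq V_{k_1}$ with $1\in C$ and $|C|\leq k_1$.

For $a,b\in Z_0$ put $a\sim_F b$ if $t_a$ and $t_b$ agree on $\la^{-1}(F)$, if $\tau_3(a)=\tau_3(b)$, and if for all $z\in C$,
\[
za\equiv zb\qquad\text{and}\qquad\tau_0(z,a,1,za)=\tau_0(z,b,1,zb).
\]
The number of classes is bounded, and $a\sim_F b$ implies $a\equiv b$. Items (i) and (ii) are (\ref{additive}) and (\ref{cocycle}). In the situation of (iv) the tree which defines $\mx{a|b}_A$ is $t_b$. Item (v) follows from (T2).

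To prove (iii), let $U_B$ be the subgroup generated by the $\delta_B(x,y)$ with $x\equiv y$. By Lemma \ref{commute} it commutes elementwise with $U_A$ and with $U_{T\setminus B}$. Each generator $xy^{-1}=\delta_B(x,y)\delta_{T\setminus B}(x,y)$ of $M$ therefore normalizes $U_B$. For $z\in C$, (T2) gives $z\mx{a'|b'}_B=\mx{za'|zb'}_B$, so that
\[
z\,\delta_B(a',b')\,z^{-1}=\delta_B(za',zb')\in U_B .
\]
Since $H=MC$, all the conjugates of $\delta_B(a',b')$ by elements of $H$ are in $U_B$. This gives (iii).

Finally we replace each $\sim_F$ by the intersection of the relations $\sim_{F_0}$ for $F_0\subseteq F$. There are at most $64$ of them, so the number of classes remains bounded.
\end{proof}

In the situation of Proposition \ref{split}, we denote by $\cG_F$ the group of maps from $\cB_F$ to $G$, under pointwise multiplication, which is generated by the maps
\[
A\mapsto z\,\delta_A(a,b)\,z^{-1}\qquad(a\sim_F b,\ z\in H).
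\]

\begin{Lem}\label{GF}
Let $F\subseteq F'$ be small and let $\xi,\eta\in\cG_F$.
\begin{enumerate}
\item If $A,B\in\cB_F$ are disjoint then $\xi(A)$ commutes with $\eta(B)$.
\item The map $\xi$ is a measure, and $\xi(A)=1$ if $A\subseteq\la^{-1}(F)$.
\item The kernel of the homomorphism $\xi\mapsto\xi(T)$ is central in $\cG_F$.
\item Restriction to $\cB_F$ is a homomorphism from $\cG_{F'}$ to $\cG_F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Item (1) follows from (iii). Item (2) holds for the generators by (i) and (iv), and by (1) it is preserved by products and inverses. If $\xi(T)=1$ then $\xi(A)=\xi(T\setminus A)^{-1}$ commutes with $\eta(A)$, which gives (3). Restriction sends generators to generators, which gives (4).
\end{proof}

\section{The laws of groups and rings}

A \emph{law} of a group $G$ is an element $w(x_1,\ldots,x_n)$ of a free group which takes only the value $1$ on $G$. The groups satisfying all the laws of $G$ form the \emph{variety generated by} $G$, see \cite{Neumann}. It contains the direct powers of $G$ and the \emph{sections} of $G$, i.e.\ the quotients of its subgroups. Let $\Lambda_n(G)$ be the group of maps from $G^n$ to $G$ generated by the $n$ projections. It belongs to this variety, and every $n$-generated member of the variety is a quotient of it. If $G$ is finite then so is $\Lambda_n(G)$.

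We denote by $\Wr{k}$ the group $\mathbb{Z}^k\rtimes\Sym(k)$, where the symmetric group permutes the coordinates. The following facts are classical.

\begin{Lem}\label{wreath}
Every finitely generated group in the variety generated by $\Wr{k}$ is virtually abelian. If an element $w$ of a free group $\Phi$ is a law of $\Wr{k}$, then $w\in[M,M]$ for every subgroup $M$ of index at most $k$ in $\Phi$.
\end{Lem}

\begin{proof}
The natural map from $\Lambda_n(\Wr{k})$ onto the finite group $\Lambda_n(\Sym(k))$ has an abelian kernel. This gives the first assertion.

Let $\chi:M\ra\mathbb{Z}$ be a homomorphism. Identify $(xm,i)$ with $(x,\chi(m)+i)$ in $\Phi\times\mathbb{Z}$, for all $m\in M$. The quotient consists of at most $k$ copies of $\mathbb{Z}$, and $\Phi$ acts on it from the left by permuting and translating these copies. So $w$ acts trivially. As it fixes the class of $(1,0)$, we have $w\in M$ and $\chi(w)=0$. Since $M$ is free, $M/[M,M]$ is free abelian, and the second assertion follows.
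\end{proof}

We now apply Proposition \ref{vanish} twice. The first application uses the uniqueness of lifts of commutators to a central extension, as in Hopf's formula for the Schur multiplier.

\begin{Pro}\label{law}
Let $G$ be an $\om$-tree-automatic group, possibly with a parameter. Let $k$ be the integer computed in Proposition \ref{split} from its automata, with $X=G$. Then $G$ satisfies all the laws of $\Wr{k}$.
\end{Pro}

\begin{proof}
Let $\Phi$ be the free group on $x_1,\ldots,x_n$, and assume that a law $w\in\Phi$ of $\Wr{k}$ fails in $G$. To be a group in which $w$ fails is a first-order property, and $k$ does not depend on the parameter. So by Lemma \ref{regular} we may assume that the parameter is regular, and that $\theta(w)\neq 1$ for a homomorphism $\theta:\Phi\ra G$ whose values are regular elements. Apply Proposition \ref{split} to $H=\theta(\Phi)$ and $Z_0=\theta(V_k)$.

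For a small $F$, let $M_F$ be the subgroup of $\Phi$ generated by the $xy^{-1}$ such that $x,y\in V_k$ and $\theta(x)\sim_F\theta(y)$. It has index at most $k$ by Lemma \ref{index}, so $w\in[M_F,M_F]$ by Lemma \ref{wreath}. Since $\delta_T(a,b)=ab^{-1}$, every element of $\theta(M_F)$ is of the form $\xi(T)$ with $\xi\in\cG_F$. The group $M_F$ is free, so there is a homomorphism $\sigma_F:M_F\ra\cG_F$ with $\sigma_F(x)(T)=\theta(x)$ for all $x\in M_F$. Put $\mu_F=\sigma_F(w)$.

Let $F\subseteq F'$ be small. Then $M_{F'}\subseteq M_F$. The maps $x\mapsto\sigma_F(x)$ and $x\mapsto\sigma_{F'}(x)|_{\cB_F}$ are two homomorphisms from $M_{F'}$ to $\cG_F$. By Lemma \ref{GF}(3) they agree modulo the centre of $\cG_F$. Hence they agree on $[M_{F'},M_{F'}]$, and in particular at $w$. So $\mu_{F'}$ extends $\mu_F$. By Lemma \ref{GF}(2) and Proposition \ref{vanish} we get $\theta(w)=\mu_\emptyset(T)=1$, a contradiction.
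\end{proof}

The second application shows that an identity can be tested on a bounded number of elements, whatever its number of variables. A \emph{word with coefficients} in $G$ is a product of variables, of inverses of variables, and of elements of $G$.

\begin{Pro}\label{few}
Let $G$ be a group and $X\subseteq G$, and let $(G,\cdot,X)$ be $\om$-tree-automatic, possibly with a parameter. Let $k$ be the integer computed in Proposition \ref{split} from its automata. Let $w(x_1,\ldots,x_n)$ be a word with coefficients in $G$. If $w(\bar d)=1$ for every $\bar d\in X^n$ having at most $k$ distinct entries, then $w(\bar g)=1$ for every $\bar g\in X^n$.
\end{Pro}

\begin{proof}
The existence of coefficients and of a tuple $\bar g$ which contradict the statement, for a word of a given shape, is a first-order property. By Lemma \ref{regular} we may therefore assume that the parameter, the coefficients, and $g_1,\ldots,g_n$ are regular. Apply Proposition \ref{split} to $Z_0=\{g_1,\ldots,g_n\}$ and to the group $H$ generated by $Z_0$ and the coefficients.

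Inserting after each occurrence of a factor $u_i^{\pm1}$ the inverse of the corresponding prefix of $w(\bar e)$, and then this prefix again, we get an identity
\begin{equation}\label{expand}
w(u_1e_1,\ldots,u_ne_n)=\Big(\prod_{j} v_j(\bar e)\,u_{i_j}^{\epsilon_j}\,v_j(\bar e)^{-1}\Big)\,w(\bar e),
\end{equation}
valid for all $\bar u,\bar e\in G^n$. Here the $v_j$ are prefixes of $w$, and they depend only on $w$, as do the indices $i_j$ and the signs $\epsilon_j$.

For a small $F$ choose one element in each $\sim_F$-class, and let $e_i^F$ be the one chosen in the class of $g_i$. Then $w(\bar e^F)=1$ by hypothesis. For $A\in\cB_F$ put
\[
\mu_F(A)=w\big(\delta_A(g_1,e_1^F)\,e_1^F,\ \ldots,\ \delta_A(g_n,e_n^F)\,e_n^F\big).
\]
By (\ref{expand}) we have $\mu_F\in\cG_F$. Moreover $\mu_F(T)=w(\bar g)$. By Lemma \ref{GF}(2) and Proposition \ref{vanish}, it suffices to show that $\mu_{F'}$ extends $\mu_F$ when $F\subseteq F'$ are small.

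Write $e_i=e_i^F$ and $e_i'=e_i^{F'}$, so that $g_i\sim_F e_i'\sim_F e_i$. Fix $A\in\cB_F$, and put
\[
u_i=\delta_A(g_i,e_i'),\qquad d_i=\mx{e'_i|e_i}_A=\delta_A(e_i',e_i)\,e_i .
\]
Then $\mu_{F'}(A)=w(u_1e_1',\ldots,u_ne_n')$, and $\mu_F(A)=w(u_1d_1,\ldots,u_nd_n)$ by (ii). The element $d_i$ is in $X$ by (v), and it depends only on the $\sim_{F'}$-class of $g_i$. Hence $w(\bar d)=1=w(\bar e')$.

The subgroup $U=\{\xi(A)\mid\xi\in\cG_F\}$ contains the $u_i$. It is normalized by $H$, and so by the $d_i$, which lie in $UH$. By (i) we have $e_i'=\delta_{T\setminus A}(e_i',e_i)\,d_i$, and the first factor centralizes $U$ by Lemma \ref{GF}(1). Thus $e_i'$ and $d_i$ induce the same automorphism of $U$ by conjugation, and so do $v_j(\bar e')$ and $v_j(\bar d)$. Now (\ref{expand}) gives $\mu_F(A)=\mu_{F'}(A)$.
\end{proof}

Our main result follows from these two propositions.

\begin{The}\label{groups}
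Every $\om$-tree-automatic group, possibly with a parameter, satisfies exactly the same laws as some finitely generated virtually abelian group.
\end{The}

\begin{proof}
Let $G$ and $k$ be as in Proposition \ref{law}, and let $K=\Lambda_k(G)$. This group is finitely generated and satisfies the laws of $G$. By Proposition \ref{law} and Lemma \ref{wreath} it is virtually abelian. Conversely a law of $K$ holds in every $k$-generated subgroup of $G$. By Proposition \ref{few}, with $X=G$, it is a law of $G$.
\end{proof}

Finitely generated virtually abelian groups are automatic \cite{OT}, and those of finite exponent are finite. So the theorem is optimal, and the same varieties occur at all levels of the hierarchy of \cite{FT12}.

\begin{Cor}\label{varieties}
Let $n\geq 1$. For a variety $\mathfrak{V}$ of groups the following are equivalent.
\begin{enumerate}
\item $\mathfrak{V}$ is generated by an $\om$-tree-automatic group.
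\item $\mathfrak{V}$ is generated by an $\om^n$-automatic group.
\item $\mathfrak{V}$ is generated by an automatic group.
\item $\mathfrak{V}$ is generated by a finitely generated virtually abelian group.
\end{enumerate}
If $\mathfrak{V}$ has finite exponent, these conditions hold iff $\mathfrak{V}$ is generated by a finite group.
\end{Cor}

For example, an $\om$-tree-automatic group of prime power exponent is nilpotent, since it has the same laws as a finite group of prime power order.

We next describe the groups themselves. The argument uses two standard properties of the variety generated by a finite group, see \cite[Chapter 5]{Neumann}.

\begin{The}\label{structure}
Let $G$ be an $\om$-tree-automatic group, possibly with a parameter. One can compute from its automata an integer $m$ such that every section $L$ of $G$ has characteristic subgroups $A\subseteq N$ for which:
\begin{enumerate}
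\item $A$ is abelian, and $L/A$ is locally finite of exponent dividing $m$;
\item $N/A$ is nilpotent of class at most $m$;
\item $L/N$ embeds into a direct power of $\Sym(m)$.
\end{enumerate}
\end{The}

\begin{proof}
Take $k$ as in Proposition \ref{law} and put $m=k!$. Let $A$ be generated by the values in $L$ of the laws of $\Sym(k)$. In $\Wr{k}$ any two values of such laws commute. This is expressed by laws, so $A$ is abelian. The group $L/A$ is in the variety generated by $\Sym(k)$, which gives (1). Let $N/A$ be the intersection of the kernels of all homomorphisms from $L/A$ to $\Sym(m)$. Then (3) holds.

To prove (2) we may assume that $A=1$. A finite subgroup $P$ of $L$ is a section of a finite power of $\Sym(k)$. A subgroup of such a power has a series of normal subgroups with factors of order at most $m$, so the chief factors of $P$ have order at most $m$. The Sylow subgroups of $P$ are sections of powers of Sylow subgroups of $\Sym(k)$, so the nilpotent subgroups of $P$ have class at most $m$.

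Let $x_0,\ldots,x_m\in N$. There is a finite subgroup $P$ containing them such that every homomorphism from $P$ to $\Sym(m)$ kills all of them. Otherwise the homomorphisms which do not would form an inverse system of nonempty finite sets, indexed by these subgroups $P$, and a point of its limit would contradict the definition of $N$. The $x_i$ therefore centralize all the chief factors of $P$. The intersection of the centralizers of the chief factors of a finite group is nilpotent, so $[x_0,\ldots,x_m]=1$.
\end{proof}

\begin{Cor}\label{simple}
Let $G$ and $m$ be as in Theorem \ref{structure}. Then $G$ satisfies the law $[x^m,y^m]=1$. Every non abelian simple section of $G$ embeds into $\Sym(m)$. In particular no infinite simple group is $\om$-tree-automatic.
\end{Cor}

\begin{proof}
All $m$-th powers lie in $A$. If $L$ is simple and non abelian then its soluble normal subgroup $N$ is trivial, so $L$ has a nontrivial homomorphism to $\Sym(m)$.
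\end{proof}

\begin{Cor}
One can decide, from an $\om$-tree-automatic presentation without parameter of a group $G$, whether $G$ is soluble.
\end{Cor}

\begin{proof}
If $G$ is soluble then $G/N$ embeds into a product of soluble subgroups of $\Sym(m)$, so $G$ has derived length at most $1+m+m!$. This is a first-order condition, and it can be decided by Theorem \ref{rabin}.
\end{proof}

For countable torsion-free groups the laws are the only obstruction to an embedding. For a group $K$, we denote by $K^\om/{\rm Fin}$ the group of sequences of elements of $K$ modulo eventual equality.

\begin{The}\label{embed}
For a countable torsion-free group $L$ the following are equivalent.
\begin{enumerate}
\item $L$ embeds into an $\om$-tree-automatic group.
\item $L$ embeds into an $\om^2$-automatic group.
\item $L$ satisfies all the laws of $\Wr{k}$ for some $k$.
\end{enumerate}
\end{The}

\begin{proof}
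We know that (2) implies (1), and (1) implies (3) by Proposition \ref{law}. Assume (3), and put $K=\Wr{k\cdot k!}$. The group $K$ is automatic. Coding each term of a sequence in one block of length $\om$, and requiring equality or multiplication to hold in all but finitely many blocks, we see that $K^\om/{\rm Fin}$ is $\om^2$-automatic; this is an instance of the substitutions of \cite[Section 2.1]{FT12}.

Let $L'$ be an $n$-generated subgroup of $L$. We claim that it embeds into a finite power of $K$. It is a quotient of $\Lambda=\Lambda_n(\Wr{k})$. Let $\Lambda'$ be the abelian normal subgroup of finite index formed by the maps with values in $\mathbb{Z}^k$, and let $A$ be its image in $L'$. Since $A$ is torsion-free and $H^2(L'/A,A\otimes\mathbb{Q})=0$, the group $L'$ embeds into $(A\otimes\mathbb{Q})\rtimes(L'/A)$, by a map extending the inclusion of $A$. By Maschke's Theorem, $A\otimes\mathbb{Q}$ is a finite direct sum of irreducible modules $A_i$, each isomorphic to a $\Lambda$-submodule of $\Lambda'\otimes\mathbb{Q}$. Evaluation at a suitable point embeds this submodule into a permutation module $\mathbb{Q}^k$. So $\dim A_i\leq k$, and $L'$ acts on $A_i$ through a group $P_i$ of order at most $k!$.

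The resulting map from $L'$ to $\prod_i(A_i\rtimes P_i)$ is injective on $A$. Its kernel is thus finite, hence trivial. The image of $L'$ in each factor has a free abelian normal subgroup of rank at most $k$ and of index at most $k!$. By the Kaloujnine--Krasner embedding of an extension into a wreath product, see \cite[Chapter 2]{Neumann}, this image embeds into $K$. This proves the claim.

Write $L$ as an increasing union of finitely generated subgroups $L_j$. Embed $L_j$ into $K^{I_j}$, where the $I_j$ are finite intervals which partition $\om$. Each element of $L$ has an image in $K^{I_j}$ for all but finitely many $j$, and this defines an embedding of $L$ into $K^\om/{\rm Fin}$.
\end{proof}

We turn now to rings, which are associative and have a unit. A \emph{polynomial identity} of a ring is a polynomial with integer coefficients, in non commuting variables, which vanishes identically on it. As in \cite{NT,FT12}, matrices allow us to pass from rings to groups.

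\begin{The}\label{rings}
Every $\om$-tree-automatic ring, possibly with a parameter, satisfies exactly the same polynomial identities as some finite ring. Thus the varieties generated by an $\om$-tree-automatic (respectively, $\om^n$-automatic, automatic) ring are exactly the varieties generated by a finite ring.
\end{The}

\begin{proof}
Let $R$ be such a ring and let $G=GL_3(R)$. For $i\neq j$, let $e_{ij}(a)$ be the matrix obtained from the identity by putting $a$ at the place $(i,j)$. With $[x,y]=xyx^{-1}y^{-1}$, we have for distinct $i,j,s$,
\begin{equation}\label{elem}
e_{ij}(a)e_{ij}(b)=e_{ij}(a+b),\qquad [e_{is}(a),e_{sj}(b)]=e_{ij}(ab).
\end{equation}
Put $X=e_{12}(R)$. The structure $(G,\cdot,X)$ is first-order interpretable in $R$, so Proposition \ref{few} applies to it with some integer $k$. Let $S$ be the ring of maps from $R^k$ to $R$ generated by $1$ and the $k$ projections. It satisfies the identities of $R$.

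Conversely let $P(x_1,\ldots,x_n)$ be an identity of $S$. It vanishes on the tuples from $R$ having at most $k$ distinct entries. Each $e_{ij}(a)$ is conjugate to $e_{12}(a)$ by a fixed permutation matrix. So by (\ref{elem}) there is a word $w$ with coefficients in $G$ such that
\[
w(e_{12}(a_1),\ldots,e_{12}(a_n))=e_{12}(P(a_1,\ldots,a_n))\qquad\text{for all }\bar a\in R^n .
\]
By Proposition \ref{few}, $P$ is an identity of $R$.

It remains to show that $S$ is finite. The subgroup of $GL_3(S)$ generated by all the $e_{ij}(a)$, $a\in S$, is finitely generated by (\ref{elem}). It embeds into a power of $G$. By Proposition \ref{law} and Lemma \ref{wreath} it has an abelian normal subgroup $A$ of finite index. Let
\[
J=\{a\in S\mid e_{ij}(a)\in A\text{ for all }i\neq j\}.
\]
By (\ref{elem}), $J$ is a two-sided ideal of finite index, and $J^2=0$. Since $S$ is finitely generated and the finite ring $S/J$ is finitely presented, $J$ is finitely generated as an ideal. It is thus a finitely generated bimodule over the finite ring $S/J$. So $J$ is finite, and $S$ is finite.

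The last assertion follows because finite structures are automatic.
\end{proof}

\section{Concluding remarks}

Every countable linear order is isomorphic to a subset of the binary tree ordered from left to right, and this subset may be taken as a parameter. So Theorems \ref{groups}, \ref{structure} and \ref{rings} also apply to groups and rings presented by automata reading words of any fixed countable ordinal length.

We have determined the equational theories of $\om$-tree-automatic groups and rings, and not their isomorphism types. By \cite{FT10,FT12}, whether two of them are isomorphic may depend on the axioms of set theory. Between these two levels, it remains to describe their first-order theories, and to extend Theorem \ref{embed} to groups with torsion. One may also ask for which other classes of algebras, such as semigroups or quasigroups, an analogue of Proposition \ref{few} holds.

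\begin{thebibliography}{99}

\bibitem{AGKP} F. Abu Zaid, E. Gr\"adel, \L. Kaiser and W. Pakusa, \emph{Model-theoretic properties of $\om$-automatic structures}, Theory of Computing Systems 55 (2014), 856--880.

\bibitem{BG} A. Blumensath and E. Gr\"adel, \emph{Finite presentations of infinite structures: automata and interpretations}, Theory of Computing Systems 37 (2004), 641--674.

\bibitem{Del} C. Delhomm\'e, \emph{Automaticit\'e des ordinaux et des graphes homog\`enes}, C. R. Math. Acad. Sci. Paris 339 (2004), 5--10.

\bibitem{FT10} O. Finkel and S. Todor\v{c}evi\'c, \emph{The isomorphism relation between tree-automatic structures}, Central European Journal of Mathematics 8 (2010), 299--313.

\bibitem{FT12} O. Finkel and S. Todor\v{c}evi\'c, \emph{A hierarchy of tree-automatic structures}, Journal of Symbolic Logic 77 (2012), 350--368; arXiv:1111.1504.

\bibitem{GS} Y. Gurevich and S. Shelah, \emph{Rabin's uniformization problem}, Journal of Symbolic Logic 48 (1983), 1105--1119.

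\bibitem{HKMN} G. Hjorth, B. Khoussainov, A. Montalb\'an and A. Nies, \emph{From automatic structures to Borel structures}, Proceedings of LICS 2008, 431--441.

\bibitem{KRB} \L. Kaiser, S. Rubin and V. B\'ar\'any, \emph{Cardinality and counting quantifiers on omega-automatic structures}, Proceedings of STACS 2008; arXiv:0802.2866.

\bibitem{KNRS} B. Khoussainov, A. Nies, S. Rubin and F. Stephan, \emph{Automatic structures: richness and limitations}, Logical Methods in Computer Science 3 (2:2) (2007), 1--18.

\bibitem{Neumann} H. Neumann, \emph{Varieties of groups}, Springer, 1967.

\bibitem{Nies} A. Nies, \emph{Describing groups}, Bulletin of Symbolic Logic 13 (2007), 305--339.

\bibitem{NS} A. Nies and F. Stephan, \emph{Word automatic groups of nilpotency class 2}, arXiv:2302.12446.

\bibitem{NT} A. Nies and R. M. Thomas, \emph{FA-presentable groups and rings}, Journal of Algebra 320 (2008), 569--585.

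\bibitem{OT} G. P. Oliver and R. M. Thomas, \emph{Automatic presentations for finitely generated groups}, Proceedings of STACS 2005, Lecture Notes in Computer Science 3404, 693--704.

\bibitem{Rabin69} M. O. Rabin, \emph{Decidability of second-order theories and automata on infinite trees}, Transactions of the American Mathematical Society 141 (1969), 1--35.

\bibitem{Rabin72} M. O. Rabin, \emph{Automata on infinite objects and Church's problem}, CBMS Regional Conference Series in Mathematics 13, American Mathematical Society, 1972.

\bibitem{Thomas} W. Thomas, \emph{Languages, automata, and logic}, Handbook of Formal Languages, vol.~3, Springer, 1997, 389--455.

\end{thebibliography}

\end{document}
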